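# The sharp spectral gap for viscous internal waves in a smooth or Gevrey aquarium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jézéquel and Wang proved that, in a planar domain with real-analytic boundary, the viscous internal wave operator has no eigenvalues in a fixed neighbourhood of a Morse–Smale frequency as the viscosity $\nu$ tends to zero. We determine what happens without analyticity. The gap below the real axis has order at least $\nu^{(s-1)/(3s-1)}$ for Gevrey-$s$ boundaries, and at least $\nu^{1/3}|\log\nu|^{2/3}$ for smooth boundaries. Both orders are optimal. We also prove resolvent bounds in the physical domain and show that the viscous stationary solution converges to the inviscid attractor.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary. Time-harmonic internal waves with viscosity $\nu>0$ and no-slip boundary conditions are governed by
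$$P_{\omega,\nu}=\partial_2^2-\omega^2\Delta+i\omega\nu\Delta^2:\ H^4(\Omega)\cap H^2_0(\Omega)\to L^2(\Omega).$$
We call $\omega\ne0$ an *eigenvalue* if this operator is not invertible. Put
$$\ell^\pm_\omega=\pm\frac{x_1}{\omega}+\frac{x_2}{\sqrt{1-\omega^2}},\qquad L^\pm_\omega=\tfrac12\big(\pm\omega\partial_1+\sqrt{1-\omega^2}\,\partial_2\big),$$
so that $P_{\omega,0}=4L^+_\omega L^-_\omega$. Fix $\lambda\in(0,1)$, and omit the subscript when $\omega=\lambda$. Then $L^\pm$ are the coordinate fields of the coordinates $\ell^\pm$.

The domain is *$\lambda$-simple* if each of $\ell^\pm|_{\partial\Omega}$ has exactly two critical points, both nondegenerate. In that case, let $\gamma^\pm$ be the involution of $\partial\Omega$ that exchanges points with the same value of $\ell^\pm$. The frequency $\lambda$ is *Morse–Smale* if, in addition, $b=\gamma^+\circ\gamma^-$ has periodic points and all of them are hyperbolic [DWZ].

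### Previous results

Jézéquel and Wang [JW, Theorem 1] proved that if $\partial\Omega$ is real-analytic and $\lambda$ is Morse–Smale, then for some $\delta>0$ there are no eigenvalues with
$$|\operatorname{Re}\omega-\lambda|<\delta,\qquad \operatorname{Im}\omega>-\delta,\qquad 0<\nu<\delta.$$
To my knowledge this is the best result for the viscous problem with boundary. Their estimates hold on a complex deformation of $\Omega$. They point out the difficulty of working on $\Omega$ itself, and hence in the smooth category [JW, Remark 1.3].

For $\nu=0$, smooth boundary and Morse–Smale $\lambda$, Dyatlov, Wang and Zworski [DWZ] constructed the attractor $P_{\lambda+i0,0}^{-1}f=\lim_{\varepsilon\downarrow0}P_{\lambda+i\varepsilon,0}^{-1}f$ for $f\in C_c^\infty(\Omega)$.

For the boundaryless models introduced in [CS], Galkowski and Zworski [GZ] studied limits of viscous eigenvalues in the analytic category. Frantz and Wrochna [FW] obtained an $O(\nu^{-1/3})$ resolvent bound for smooth models.

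### New results

For $1\le s<\infty$, let $G^s$ be the Gevrey class defined by $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^s$. Thus $G^1$ is the analytic class. Put $G^\infty=C^\infty$ and
$$g_s(\nu)=\nu^{\frac{s-1}{3s-1}}\quad(1\le s<\infty),\qquad g_\infty(\nu)=\nu^{1/3}\big(\log\tfrac1\nu\big)^{2/3}.$$

An *escape field* is a smooth real vector field $V$ on $\overline\Omega$, tangent to $\partial\Omega$, such that
$$L^-(V\ell^+)>0,\qquad L^+(V\ell^-)>0\qquad\text{on }\overline\Omega. \tag{1}$$
An escape field exists whenever $\lambda$ is Morse–Smale (Lemma 4).

**Theorem 1 (the gap).** *Let $\partial\Omega$ be of class $G^s$, $1\le s\le\infty$. Assume that $\lambda$ is Morse–Smale, or only that an escape field exists. There are $r,C>0$ such that the following holds for some $M>0$ if $s<\infty$, and for every $M>0$ if $s=\infty$. For all sufficiently small $\nu>0$, there is no eigenvalue in*
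$$|\operatorname{Re}\omega-\lambda|\le r,\qquad \operatorname{Im}\omega\ge-Mg_s(\nu).$$
*In this region, with $\delta=\max(0,-\operatorname{Im}\omega)$,*
$$\|P_{\omega,\nu}^{-1}\|_{H^{-1}\to H^1_0}\le C\nu^{-1/3}\exp\big(C\delta^{3/2}\nu^{-1/2}\big). \tag{2}$$

Since $g_1=1$, the case $s=1$ contains the theorem of [JW]. Even then the bound (2) is new, and the hypothesis is strictly weaker, because it allows some annuli (Example 5).

The factor $\nu^{-1/3}$ is optimal. Indeed, for $v=ae^{i\nu^{-1/3}\ell^+}$ with $0\ne a\in C_c^\infty(\Omega)$, we have $\|P_{\lambda,\nu}v\|_{H^{-1}}=O(1)$ and $\|v\|_{H^1}\asymp\nu^{-1/3}$.

To state the optimality of the gap, let $1<s\le\infty$. Put $w(n)=|n|^{1/s}$ if $s<\infty$, and $w(n)=\log(1+|n|)$ if $s=\infty$. Let $\mathcal G^s$ be the Fréchet space of real functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with
$$\|h\|_m=\sum_n|\hat h(n)|e^{mw(n)}<\infty\qquad\text{for all }m.$$
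Then $\mathcal G^\infty=C^\infty$, and $G^{s'}\subset\mathcal G^s\subset G^s$ for $s'<s$.

Fix any analytic simple closed curve, parametrized analytically by $\mathbb T$, and a tubular neighbourhood of it. Let $\Omega_h$ be the domain bounded by the normal graph of $h$ in this neighbourhood. Let $\mathcal U\subset\mathcal G^s$ be the set of $h$ for which $\lambda$ is Morse–Smale for $\Omega_h$. This set is open, because nondegeneracy and hyperbolicity are open conditions.

**Theorem 2 (optimality).** *Let $1<s\le\infty$, and let $\beta(\nu)\to\infty$ as $\nu\to0$, arbitrarily slowly. For every $h$ in a dense $G_\delta$ subset of $\mathcal U$, there are $\nu_j\to0$ and eigenvalues $\omega_j$ on $\Omega_h$, at viscosity $\nu_j$, with*
$$\omega_j\to\lambda,\qquad -\beta(\nu_j)g_s(\nu_j)<\operatorname{Im}\omega_j<0.$$

In particular, the viscosity-independent gap of [JW] fails for generic smooth Morse–Smale domains, and it fails in every class $G^s$ with $s>1$.

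**Theorem 3 (vanishing viscosity).** *Assume that $\partial\Omega$ is smooth and that an escape field exists. Let $0\le\sigma<1/2$. Then $P_{\omega,\nu}^{-1}:H^{-\sigma}(\Omega)\to H^\sigma(\Omega)$ is bounded uniformly for $\omega$ near $\lambda$, $\operatorname{Im}\omega\ge0$ and $0<\nu\le1$. It converges in norm to $P_{\lambda+i0,0}^{-1}$ as $(\omega,\nu)\to(\lambda,0)$ in this range.*

### Method and conventions

The escape field is the infinitesimal version of the deformation in [JW]. Our starting observation is that it gives a strictly positive commutator with no error term (Lemma 6). It also preserves both boundary conditions. Theorems 1 and 3 therefore need no boundary-layer analysis.

We borrow several ideas from scattering theory: analytic approximation of smooth coefficients [MRS], holomorphic families of determinants as a way to produce spectrum generically [CH], and Mourre's differential inequality [M] in a dissipative setting [R].

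We write $\|\cdot\|$ for the $L^2$ norm. All forms and pairings are **bilinear**. A *form of order $m$* is
$$a(u,v)=\int_\Omega\sum_{|\alpha|,|\alpha'|\le m}a_{\alpha\alpha'}\,\partial^\alpha u\,\partial^{\alpha'} v,\qquad a_{\alpha\alpha'}\in C^\infty(\overline\Omega).$$
We identify it with an operator $H^m_0\to H^{-m}$. A form of order 2 with $\operatorname{Im}a(v,\bar v)\ge c\|\Delta v\|^2-C\|\nabla v\|^2$ is Fredholm of index zero and satisfies local elliptic regularity up to the boundary [A].

The operator $\omega^{-1}P_{\omega,\nu}$ corresponds to the symmetric form $B=q_\omega+i\nu p$, where
$$q_\omega(u,v)=\int_\Omega\big(\omega\nabla u\cdot\nabla v-\omega^{-1}\partial_2u\,\partial_2v\big),\qquad p(u,v)=\int_\Omega\Delta u\,\Delta v.$$
By regularity, $P_{\omega,\nu}$ is invertible exactly when $R=B^{-1}:H^{-2}\to H_0^2$ exists. Even for complex $\nu$,
$$\operatorname{Im}B(v,\bar v)=\operatorname{Im}\omega\,\big(\|\nabla v\|^2+|\omega|^{-2}\|\partial_2v\|^2\big)+\operatorname{Re}\nu\,\|\Delta v\|^2. \tag{3}$$

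## 2. Escape fields

The following construction adapts [JW, Propositions 2.5 and 2.9].

**Lemma 4.** *If $\lambda$ is Morse–Smale, an escape field exists. If an escape field exists and $\partial\Omega$ is of class $G^s$, there is one of class $G^s$.*

*Proof.* Let $\theta$ be a positively oriented parameter on $\partial\Omega$. Write $\partial_\theta=Z_1+Z_2$, where $Z_1$ vanishes near the attracting periodic points of $b$ and $Z_2$ vanishes near the repelling ones. By hyperbolicity, $(b^{-k})'$ decays exponentially on $\operatorname{supp}Z_1$, and $(b^k)'$ decays exponentially on $\operatorname{supp}Z_2$. Hence
$$X_1=\sum_{k\ge0}(b^k)^*Z_1-\sum_{k\ge1}(b^{-k})^*Z_2$$
converges uniformly, and $(1-b^*)X_1=\partial_\theta$. Replace $X_1$ by a smooth approximation for which $Z=(1-b^*)X_1$ is still positively oriented.

Let $\alpha_\pm=(\gamma^\pm)^*$. These involutions reverse orientation, and $b^*=\alpha_-\alpha_+$. For $X=(2+\alpha_++\alpha_-)X_1$ and $Y_\pm=(1-\alpha_\pm)X$ we obtain
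$$Y_-=(1-\alpha_-)Z>0,\qquad Y_+=(1-\alpha_+)\alpha_-Z<0.$$

Extend $X\ell^\pm$ affinely along each chord $\ell^\pm=\mathrm{const}$. This gives a function $v^\pm=a_\pm(\ell^\pm)+m_\pm(\ell^\pm)\ell^\mp$, where
$$m_\pm(\ell^\pm(x))=\frac{(Y_\pm\ell^\pm)(x)}{\ell^\mp(x)-\ell^\mp(\gamma^\pm x)},\qquad x\in\partial\Omega.$$
The coordinates $(\ell^+,\ell^-)$ are positively oriented, so the denominator has the sign of $\mp\partial_\theta\ell^\pm$. The numerator has the same sign. Both have simple zeros at the critical points of $\ell^\pm|_{\partial\Omega}$. Thus $m_\pm>0$ everywhere.

In a Morse coordinate $t$ at a critical point, $a_\pm$ and $m_\pm$ are smooth even functions of $t$. They are therefore smooth functions of $t^2$, and so of $\ell^\pm$. The field $V=v^+L^++v^-L^-$ is smooth, equals $X$ on the boundary, and satisfies (1).

For the second assertion, take a defining function $\varrho\in G^s(\overline\Omega)$. When $s=1$, use the solution of $\Delta\varrho=1$, $\varrho|_{\partial\Omega}=0$. Every smooth tangent field has the form $a\nabla^\perp\varrho+\varrho W$ with $a,W$ smooth. Approximating $a$ and $W$ by polynomials in $C^1$ preserves (1). ∎

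**Example 5.** In polar coordinates $(\rho,\theta)$ for $(\ell^+,\ell^-)$, let $\Omega=\{\rho<1+\varepsilon\sin4\theta\}$. Expansion in $\varepsilon$ gives
$$b(\theta)=\theta+\pi+8\varepsilon\cos2\theta+O_{C^1}(\varepsilon^2),$$
so $\lambda$ is Morse–Smale for small $\varepsilon>0$. Extend $a_\pm,m_\pm$ to bounded smooth functions with $m_\pm\ge c>0$. Since $\Omega=-\Omega$, we may replace $V(x)$ by $V(x)-V(-x)$. Then (1) holds uniformly on $\mathbb R^2$, and $|V(x)|\le C|x|$.

Take a logarithmic cutoff $\chi\in C_c^\infty(\Omega;[0,1])$, equal to 1 near 0, with $|x||\nabla\chi|$ small. For small $\eta>0$, the field $(1-\chi)V(x)+\chi\,\eta V(x/\eta)$ is an escape field on the analytic annulus $\Omega\setminus\eta\overline\Omega$. This domain is not $\lambda$-simple.

For any smooth real tangent field $V$ and any form $a$, define
$$(\mathscr Da)(u,v)=-a(Vu,v)-a(u,Vv),\qquad a_j=\mathscr D^ja/j!.$$
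Integration by parts along $V$ produces no boundary term, and it shows that $\mathscr Da$ has the same order as $a$.

**Lemma 6.** *For an escape field there is $c_0\in(0,1]$ such that $\mathscr Dq_\lambda(u,\bar u)\ge c_0\|\nabla u\|^2$.*

*Proof.* Write $V=v^+L^++v^-L^-$. Then
$$q_\lambda(u,\bar u)=-\frac4\lambda\operatorname{Re}\int L^+u\,L^-\bar u,\qquad [L^\pm,V]=(L^\pm v^+)L^++(L^\pm v^-)L^-.$$
It follows that
$$\mathscr Dq_\lambda(u,\bar u)=\frac4\lambda\operatorname{Re}\int (V+\operatorname{div}V)(L^+u\,L^-\bar u)+\frac4\lambda\int\Big((L^-v^+)|L^+u|^2+(L^+v^-)|L^-u|^2\Big).$$
The first integral vanishes by tangency. Apply (1) to the second. ∎

## 3. Proof of Theorem 1

For $0<\nu^{1/3}\le\tau\le1$, put
$$\Lambda=(\tau/\nu)^{1/2},\qquad N=\lfloor\tau\Lambda\rfloor\ge1,\qquad \|v\|_E^2=\tau\|\nabla v\|^2+\nu\|\Delta v\|^2.$$
We write $\|\cdot\|_*$ for the dual norm and $\|a\|_E$ for the associated norm of a form. Consider the following conditions on a form $A$ of order 2:

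- **(a)** $\operatorname{Im}A(v,\bar v)\ge\nu\|\Delta v\|^2-\epsilon\|v\|_E^2$ on $H_0^2$, where $\epsilon\le1/4$.
- **(b)** $\|A_j\|_E\le C_0\tau^{-j}$ for $1\le j\le N$.
- **(c)** $\|A_1-\mathscr Dq_\lambda\|_E\le\epsilon\tau^{-1}$.

### 3.1. Tangential derivatives

Let $u\in H_0^2$ be smooth up to the boundary near $\operatorname{supp}V$, and let $f=Au$. Tangency gives $u_n:=V^nu/n!\in H^2_0$. Define $f_n$ by $\langle f_n,v\rangle=\langle f,(-V)^nv\rangle/n!$ for $v\in C_c^\infty(\Omega)$. Iterating the identity $A(u,-Vv)=\mathscr DA(u,v)+A(Vu,v)$ gives
$$\sum_{j+k=n}A_ju_k=f_n. \tag{4}$$

**Lemma 7.** *Let $V$ be any smooth real tangent field. Assume (a), (b), and $\|f_n\|_*\le\kappa(C_1\Lambda)^n/n!$ for $1\le n\le N$. Then*
$$\|V^nu\|_E\le(\|u\|_E+\kappa)(C_2\Lambda)^n\qquad(0\le n\le N),$$
*where $C_2\ge C_1$ depends only on $\Omega,V,C_0,C_1$.*

*Proof.* Put $e_n=\|u_n\|_E$. By (a),
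$$\operatorname{Im}A(u_n,\bar u_n)\ge\tfrac12e_n^2-\tau\|\nabla u_n\|^2.$$
Also $\sqrt\tau\|\nabla u_n\|\le C\sqrt\tau\,\|\Delta u_{n-1}\|/n\le C\Lambda e_{n-1}/n$. Pair (4) with $\bar u_n$ and use $\tau^{-1}\le\Lambda/n$ to get
$$\tfrac12e_n\le\frac{C\Lambda}{n}e_{n-1}+C_0\sum_{j=1}^n\Big(\frac\Lambda n\Big)^je_{n-j}+\kappa\frac{(C_1\Lambda)^n}{n!}.$$
Since $n!/(n-j)!\le n^j$, the claim follows by induction if $(C+C_1)/C_2+C_0/(C_2-1)\le1/2$. ∎

### 3.2. Invertibility

Fix a real Schwartz function $\psi$ whose Fourier transform is supported in $[-1,1]$ and equals 1 near 0. For $\xi\ge1$, let $\phi_\xi(t)=\xi\psi(\xi t)e^{-t^2}$. Apply Bernstein's inequality to $\xi\psi(\xi t)$ and Cauchy's estimates to the Gaussian. Leibniz's rule then gives, for every $l$,
$$\int e^{l|t|}|\phi_\xi^{(n)}|\,dt\le C_l\sum_{i=0}^n\frac{n!}{i!}\xi^i\le
\begin{cases}eC_l\,n!\,\xi^n&\text{for all }n,\\ C_l(2\xi)^n&\text{for }n\le\xi.\end{cases} \tag{5}$$
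Let $e^{tV}$ denote composition with the flow of $V$. It preserves $H_0^1$ and $H_0^2$, and each derivative of the flow grows at most exponentially in $|t|$.

**Proposition 8.** *Fix an escape field and $C_0$. There are $\epsilon,C>0$ such that every $A$ satisfying (a), (b) and (c) is invertible, with $\|A^{-1}f\|_E\le e^{CN}\|f\|_*$.*

*Proof.* **Step 1: smoothing along $V$.** Let $S=\int\phi_\xi(t)e^{tV}dt$ with $\xi=C_1\Lambda/2$. We have
$$\|\nabla(e^{-t^2}e^{tV}v-v)\|\le C|t|\,\|\Delta v\|,\qquad SV^n=(-1)^n\int\phi_\xi^{(n)}(t)e^{tV}dt.$$
By (5), we can fix $C_1\ge2$, depending only on $\Omega$ and $V$, so that
$$\|\nabla(Sv-v)\|\le\frac{\|\Delta v\|}{2\Lambda},\qquad \|\nabla SV^nv\|\le C(C_1\Lambda)^n\|\nabla v\|\quad(n\le N). \tag{6}$$

**Step 2: regular data.** Let $u\in H_0^2\cap C^\infty(\overline\Omega)$ and $f=Au$. Assume $\|f_n\|_*\le\kappa(C_1\Lambda)^n/n!$ for $0\le n\le N$. We claim that
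$$\|u\|_E\le e^{CN}\kappa. \tag{7}$$
We may assume $\kappa<\|u\|_E$. Consider the polynomials
$$u(z)=\sum_{k\le N}z^ku_k,\qquad A(z)=\sum_{j\le N}z^jA_j$$
on the circle $|z|=\rho\tau$, where $\rho\le1/2$ is a small constant. Put $H=e^{2C_2N}\ge e^{C_2\tau\Lambda}$. Lemma 7 gives $\|u(z)\|_E\le2H\|u\|_E$ on this circle.

By (4),
$$A(z)u(z)=\sum_{n\le N}z^nf_n+\sum_{j,k\le N,\ j+k>N}z^{j+k}A_ju_k.$$
Every term of the second sum has $j\ge1$. Hence (b) and Lemma 7 give
$$\|A(z)u(z)\|_*\le H\big(\kappa+4C_0\rho^{N+1}\|u\|_E\big).$$

On the arc $\operatorname{Im}z\ge|z|/2$, conditions (a)–(c) and Lemma 6 give
$$\operatorname{Im}A(z)(v,\bar v)\ge\big(\tfrac12c_0\rho-2\epsilon-2C_0\rho^2\big)\|v\|_E^2\ge\tfrac14c_0\rho\|v\|_E^2,$$
provided $\rho\le c_0/(16C_0)$ and $\epsilon\le c_0\rho/16$. On this arc, therefore,
$$\|u(z)\|_E\le CH\big(\rho^{-1}\kappa+\rho^N\|u\|_E\big).$$

The arc is one third of the circle, and $\log\|u(z)\|_E$ is subharmonic. The mean value inequality gives
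$$\|u\|_E^3\le Ce^{6C_2N}\|u\|_E^2\big(\rho^{-1}\kappa+\rho^N\|u\|_E\big),$$
where $C\ge1$ and $C_2$ do not depend on $\rho$ or $\epsilon$. Choose $\rho$ so small that also $Ce^{6C_2}\rho\le1/2$, and then choose $\epsilon$. This proves (7).

Elements of $\ker A$ are smooth, so (7) with $\kappa=0$ shows that $A$ is injective. Hence $A$ is invertible.

**Step 3: general data.** Put
$$\tilde A(u,v)=A(u,v)+i\tau\int\nabla u\cdot\nabla Sv.$$
By (a) and (6), $\operatorname{Im}\tilde A(v,\bar v)\ge\frac12\|v\|_E^2$. Thus the elements $f=\tilde A\tilde u$ with $\tilde u\in C_c^\infty(\Omega)$ are dense in $H^{-2}$, and they satisfy $\|\tilde u\|_E\le2\|f\|_*$.

For such $f$ we have $A^{-1}f=\tilde u+A^{-1}f'$, where $\langle f',v\rangle=i\tau\int\nabla\tilde u\cdot\nabla Sv$. The transpose of $S$ preserves $C^\infty(\overline\Omega)$, so $f'$ and $A^{-1}f'$ are smooth. By (6), Step 2 applies to $f'$ with $\kappa=C\|\tilde u\|_E$. This gives the bound on a dense set, and so everywhere. ∎

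### 3.3. Checking the hypotheses

Take an escape field of class $G^s$. If $\operatorname{Im}\omega\ge r$, Theorem 1 follows from (3). We may therefore assume $|\omega-\lambda|\le2r$. Put
$$\tau=\max(\nu^{1/3},C_*\delta).$$
For any given $\epsilon$, the form $B$ satisfies (a) if $C_*$ is large, by (3). It satisfies (c) if $r$ and $\tau$ are small, because
$$\|B_1-\mathscr Dq_\lambda\|_E\le C|\omega-\lambda|\tau^{-1}+C.$$

**The case $s<\infty$.** On the coefficients of a form, $\mathscr D$ acts as a first-order differential operator with $G^s$ coefficients. Consider the norms $\sum_\alpha\rho^{|\alpha|}\|\partial^\alpha\cdot\|_\infty/|\alpha|!^s$, for $\rho$ in a compact interval of small positive numbers. The operator $\mathscr D$ has norm at most $C(\rho-\rho')^{-s}$ from radius $\rho$ to radius $\rho'<\rho$. Taking $j$ equal steps bounds the coefficients of $\mathscr D^jq_\omega$ and $\mathscr D^jp$ by $C^{j+1}j!^s$.

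Since $j!\le N^{j-1}$ for $1\le j\le N$, we obtain
$$\|B_j\|_E\le C\tau^{-1}(CN^{s-1})^{j-1},\qquad \tau N^{s-1}\le\big(\tau/g_s(\nu)\big)^{(3s-1)/2}. \tag{8}$$
Thus (b) holds with a fixed $C_0$ when $\tau\le cg_s(\nu)$. This is the case if $M$ and $\nu$ are small. Proposition 8 gives
$$\|Rf\|_E\le e^{CN}\|f\|_*. \tag{9}$$

**The case $s=\infty$.** For a form $a$, let $a[t](u,v)=a(e^{-tV}u,e^{-tV}v)$. Then $\partial_ta[t]=\mathscr D(a[t])=(\mathscr Da)[t]$. Define
$$A=\int\phi_{1/\tau}(t)B[t]\,dt.$$
This is a form of order 2 with smooth coefficients. For $j\ge1$,
$$\mathscr D^jA=(-1)^{j-1}\int\phi_{1/\tau}^{(j-1)}(t)\,(\mathscr DB)[t]\,dt,\qquad \|(\mathscr DB)[t]\|_E\le C\tau^{-1}e^{C|t|}.$$
By (5), $A$ satisfies (b) with a fixed $C_0$.

The function $\psi$ has integral 1, and its higher moments vanish. Taylor's formula for $e^{-t^2}B[t]$ and $e^{-t^2}B_1[t]$ therefore gives
$$\|A-B\|_E+\|A_1-B_1\|_E=O(\tau^\infty),$$
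uniformly in $\nu$. So (a) and (c) pass from $B$ to $A$, and $A^{-1}$ has norm at most $e^{CN}$.

If $\delta\le Mg_\infty(\nu)$, then $e^{CN}\le\nu^{-C_M}$ and $O(\tau^\infty)=O(\nu^\infty)$. A Neumann series proves (9) for small $\nu$, with $C$ independent of $M$.

In both cases, (9) gives $\|R\|_{H^{-1}\to H_0^1}\le C\tau^{-1}e^{CN}$. Since $N\le1+C\delta^{3/2}\nu^{-1/2}$, this proves (2) and Theorem 1. ∎

## 4. The Green function is large below the real axis

We prove Theorem 2 by comparing two bounds on the Green function. This section gives a lower bound. Section 5 shows that a gap which persists under perturbation of the boundary forces an upper bound.

Let $\partial\Omega$ be analytic and $\lambda$ Morse–Smale. Let $(\theta,d)\in\mathbb T\times[0,d_0]$ be analytic collar coordinates, with $\partial\Omega=\{d=0\}$. Let $\chi_0(d)$ be a cutoff with small support, equal to 1 near 0.

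Choose a chord $\ell^+=\mathrm{const}$ whose endpoints are not critical for either of $\ell^\pm|_{\partial\Omega}$. Take disjoint closed arcs $\Gamma_1,\Gamma_2$ around its endpoints, containing no such critical point. Label them so that $\ell^-$ is smaller at the endpoint in $\Gamma_1$.

The kernel $G(x,x')$ of $R$ is symmetric. Away from the diagonal it is smooth up to the boundary. Put
$$K_{\omega,\nu}(\theta,\theta')=\partial_d^2\partial_{d'}^2G\big|_{d=d'=0}.$$

**Proposition 9.** *For each small $r>0$ there are $c,C>0$ with the following property. Let $C\nu_0^{1/3}\le\delta\le c$, and suppose there are no eigenvalues for*
$$|\operatorname{Re}\omega-\lambda|\le r,\qquad|\operatorname{Im}\omega|\le\delta,\qquad\nu_0\le\nu\le2\nu_0. \tag{10}$$
*Let $\mathcal K$ be the supremum of $|K_{\omega,\nu}|$ over (10) and $\Gamma_1\times\Gamma_2$. Then*
$$\log\mathcal K\ge c\,\delta^{3/2}\nu_0^{-1/2}.$$

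*Proof.* **Step 1: two beams.** Write $y_\pm=\ell^\pm$. Translate $\Omega$ so that the chord is $\{y_+=0,\ |y_-|\le4l\}$. Let $\varphi$ be smooth, equal to 1 on $(-\infty,l]$ and to 0 on $[2l,\infty)$. Let $\chi\ne0$ be a real cutoff supported near 0. For large $k$, put
$$a_1=\chi(y_+)\varphi(y_-),\quad a_2=\chi(y_+)\varphi(-y_-),\quad \mathrm e_1=e^{ik\ell^+_\omega},\quad \mathrm e_2=e^{-ik\ell^+_\omega},\quad v_j=a_j\mathrm e_j.$$
Then $\operatorname{supp}a_j\cap\partial\Omega\subset\Gamma_j$. Differentiation in $\omega$ gives
$$\operatorname{Im}\ell_\omega^+=\operatorname{Im}\omega\,\Big(\frac{y_-}{2\lambda(1-\lambda^2)}+O(|y_+|+|\omega-\lambda|)\Big).$$
Hence, if $r$ and $\operatorname{supp}\chi$ are small and $|\omega-\lambda|\le2r$,
$$|\mathrm e_j|\le e^{-ck|\operatorname{Im}\omega|}\quad
\begin{cases}\text{on }\operatorname{supp}L^-a_j&\text{if }\operatorname{Im}\omega\ge0,\\ \text{on }\operatorname{supp}a_j\cap\partial\Omega&\text{if }\operatorname{Im}\omega\le0.\end{cases} \tag{11}$$

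We cancel the boundary values of $v_j$ with boundary layers. Allow complex $\nu$ with $\operatorname{Re}\nu>0$. On $\Gamma_j$, define
$$\varsigma=\omega|\nabla d|^2-\omega^{-1}(\partial_2d)^2,\qquad \zeta(\theta)=e^{i\pi/4}\varsigma^{1/2}\nu^{-1/2}|\nabla d|^{-2}.$$
At $\omega=\lambda$, the function $\varsigma$ is real and nonzero. Choose the holomorphic root with $\arg\varsigma^{1/2}\in[0,\pi/2]$ when $\operatorname{Im}\omega\ge0$. For these $\omega$,
$$\varsigma\zeta^2+i\nu|\nabla d|^4\zeta^4=0,\qquad \operatorname{Im}\zeta\ge c|\zeta|\operatorname{Re}\nu/|\nu|. \tag{12}$$

Put
$$z_j=v_j(\theta,0)e^{i\zeta d}\chi_0(d),\qquad U_j=v_j-z_j,\qquad f_j=\omega^{-1}P_{\omega,\nu}U_j,\qquad u_j=U_j-Rf_j.$$
Then $P_{\omega,\nu}u_j=0$ and $u_j|_{\partial\Omega}=0$. The normal derivative of $u_j$ equals that of $U_j$ and is supported in $\Gamma_j$. Define
$$F(\omega,\nu)=B(u_1,u_2)=B(U_1,U_2)-\langle f_1,Rf_2\rangle. \tag{13}$$
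This function is holomorphic wherever $R$ exists. Two applications of Green's formula give
$$F=\nu^2\iint_{\Gamma_1\times\Gamma_2}\partial_nU_1(x)\,\partial_nU_2(x')\,\Delta_x\Delta_{x'}G(x,x')\,dS\,dS'. \tag{14}$$

**Step 2: estimates above the real axis.** We will fix constants $Y\ge1$ and $0<\eta\le1/2$. Let
$$\omega\in I=[\lambda-r,\lambda+r]+iY/k,\qquad\nu=\mu k^{-3},\qquad\operatorname{Re}\mu\ge\eta/2.$$
In this step, $\|\cdot\|_*$ is dual to $(k^{-1}\|\nabla v\|^2+\operatorname{Re}\nu\|\Delta v\|^2)^{1/2}$. By (3),
$$|\langle f_1,Rf_2\rangle|\le\|f_1\|_*\|f_2\|_*.$$

We have $P_{\omega,0}v_j=4L_\omega^+(\mathrm e_jL_\omega^-a_j)$ and $|\mathrm e_j|\le C_Y$. Using (11) and $\|\Delta v_j\|\le C_Yk^2$, we get
$$\|P_{\omega,0}v_j\|_*\le k^{1/2}\big(Ce^{-cY}+C_Y|\omega-\lambda|\big),\qquad \|\nu\Delta^2v_j\|_*\le C_Yk^{1/2}\frac{|\mu|}{(\operatorname{Re}\mu)^{1/2}}.$$

To estimate the layers, write $\lesssim$ for an inequality up to a factor $C_{Y,\eta}|1+\mu|^C$. By (12), $|\zeta|\lesssim k^{3/2}\lesssim\operatorname{Im}\zeta$. So each $\theta$-derivative of $z_j$ costs $k$, each $d$-derivative costs $k^{3/2}$, and a factor $d$ gains $k^{-3/2}$.

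The only terms of size $k^3$ in $P_{\omega,\nu}z_j$ are those in which all derivatives are $d$-derivatives of the exponential. By (12), their coefficients cancel at $d=0$. Therefore
$$|P_{\omega,\nu}z_j|\lesssim k^{5/2}e^{-d\operatorname{Im}\zeta/2},\qquad\|d^2P_{\omega,\nu}z_j\|\lesssim k^{-5/4}.$$
Hardy's inequality gives $\|d^{-2}v\|\le C\|\Delta v\|$ in the collar for $v\in H_0^2$. Hence $\|P_{\omega,\nu}z_j\|_*\lesssim k^{1/4}$.

The layer $z_1$ vanishes on $\operatorname{supp}U_2$, and $z_2$ vanishes on $\operatorname{supp}U_1$. So $B(U_1,U_2)=B(v_1,v_2)$, and in this expression the exponentials cancel. Using
$$q_\omega(u,v)=-2\omega^{-1}\int\big(L^+_\omega u\,L^-_\omega v+L_\omega^-u\,L_\omega^+v\big),$$
we find
$$k^{-1}B(U_1,U_2)=\kappa_0+O\big(|\omega-\lambda|+k^{-1}+|\mu|\big),\qquad \kappa_0=-\frac{2i}\lambda\int(a_1L^-a_2-a_2L^-a_1)\,dx.$$
Integrating the last integrand in $y_-$ gives $2\chi(y_+)^2$. Thus $\kappa_0\ne0$.

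Now define
$$\Phi(\mu)=k^{-1/2}\int_IF(\omega,\mu k^{-3})\,e^{-k(\omega-\lambda)^2}d\omega.$$
By (13) and the preceding estimates,
$$\limsup_{k\to\infty}|\Phi(\eta)-\sqrt\pi\kappa_0|\le Ce^{-2cY}+C_Y\eta.$$
Fix $Y$ large and then $\eta$ small. For all large $k$, the holomorphic function $\Phi$ satisfies
$$|\Phi(\eta)|\ge|\kappa_0|,\qquad|\Phi(\mu)|\le C|1+\mu|^C\quad(\operatorname{Re}\mu\ge\eta/2). \tag{15}$$

**Step 3: moving the contour.** Assume that $k$ is large and that
$$k\delta\ge Y,\qquad k\le\nu_0^{-1/2},\qquad \mu_0:=\nu_0k^3\ge1. \tag{16}$$
For $\mu\in[\mu_0,2\mu_0]$, replace $I$ by the other three sides of the rectangle whose bottom lies on $\operatorname{Im}\omega=-\delta$.

We have $k+|\zeta|\le C\nu^{-1/2}$. By (11) and (14), $|F|\le C\mathcal Ke^{-ck\delta}$ on the bottom and $|F|\le C\mathcal K$ on the vertical sides. The Gaussian is at most $e^{k\delta^2}$ on the bottom and at most $e^{-k(r^2-\delta^2)}$ on the sides. For small $\delta$ this gives
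$$|\Phi(\mu)|\le C\mathcal Ke^{-ck\delta}\qquad(\mu_0\le\mu\le2\mu_0).$$

Consider the half-plane $\operatorname{Re}\mu>\eta/2$ slit along $[\mu_0,2\mu_0]$. By scaling and Hopf's lemma, the slit has harmonic measure at least $c/\mu_0$ at the point $\eta$. Apply the two-constants theorem to $\Phi(\mu)(1+\mu)^{-C}$, using (15). We obtain
$$\log\mathcal K\ge ck\delta-C\mu_0=ck\delta-C\nu_0k^3.$$
Take $k=\varepsilon(\delta/\nu_0)^{1/2}$, with $\varepsilon$ a small constant. When $\delta^{3/2}\nu_0^{-1/2}$ is large, $k$ is large and (16) holds. The proposition follows. ∎

## 5. Proof of Theorem 2

### 5.1. Determinants and a Baire argument

Near any $h_0\in\mathcal U$ we can work on the fixed domain $\Omega=\Omega_{h_0}$. Let $d$ be the inward normal coordinate of the reference curve, minus $h_0(\theta)$. Put $W_h=h(\theta)\chi_0(d)\partial_d$. For small real $h$, the map $x\mapsto x+W_h(x)$ takes $\Omega$ onto $\Omega_{h_0+h}$.

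Pulling back gives forms $B^h=q^h_\omega+i\nu p^h$ on $\Omega$. Their coefficients are rational functions of the derivatives of $W_h$ of order at most two. They therefore extend holomorphically to complex $h$ that are small in $C^2$.

The embedding $H_0^2\to H_0^1$ has singular values $O(j^{-1/2})$. So $T=(i\nu p^h)^{-1}q_\omega^h$ is Hilbert–Schmidt on $H_0^2$, with Hilbert–Schmidt norm $O(\nu^{-1})$. Let $t_j$ be its eigenvalues. The regularized determinant [S]
$$D(\omega,h)={\det}_2(1+T)=\prod_j(1+t_j)e^{-t_j}$$
is holomorphic, vanishes exactly when $B^h$ is not invertible, and satisfies
$$\log|D|\le C\nu^{-2}. \tag{17}$$

For $h=0$ and real $\omega$ near $\lambda$, (3) shows that $(1+T)^{-1}=i\nu Rp$ is bounded uniformly in $\nu$. Then $|1+t_j|\ge c$, and so
$$\log|D(\omega,0)|\ge-C\sum_j|t_j|^2\ge-C\nu^{-2}. \tag{18}$$

For large $j$, let $\mathcal F_j$ be the set of $h\in\mathcal U$ such that, for every $\nu\in(0,1/j)$, the domain $\Omega_h$ has no eigenvalue in
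$$\{|\omega-\lambda|<1/j,\ \operatorname{Im}\omega>-\beta(\nu)g_s(\nu)\}.$$
Each $\mathcal F_j$ is closed in $\mathcal U$, by Hurwitz's theorem applied to $D$. Every $h\notin\bigcup_j\mathcal F_j$ satisfies the conclusion of Theorem 2, since eigenvalues have negative imaginary part by (3). By Baire's theorem, it suffices to show that each $\mathcal F_j$ has empty interior.

Suppose that some $\mathcal F_j$ has nonempty interior. Trigonometric polynomials are dense, so there are a trigonometric polynomial $h_0$, an integer $m\ge2$ and $\varepsilon_0>0$ such that
$$h_0+h\in\mathcal F_j\qquad\text{whenever }h\in\mathcal G^s,\ \|h\|_m\le\varepsilon_0. \tag{19}$$
The domain $\Omega=\Omega_{h_0}$ is analytic. Fix $r<1/(2j)$ small enough for Theorem 1 and Proposition 9.

Let $\delta=Mg_s(\nu_0)$ with $M$ large, and let $(\omega,\nu)$ range over (10). From now on, $\nu_0$ is small depending on $M$, and **all constants are independent of $M$**.

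### 5.2. A bound on the second variation

Let $\mathcal H(h_1,h_2)$ be the Hessian of $h\mapsto\log D(\omega,h)$ at $h=0$. We claim that
$$|\mathcal H(h_1,h_2)|\le C\nu^{-4}\|h_1\|_m\|h_2\|_m. \tag{20}$$
The argument is the one used in Bernstein's theorem on separate analyticity.

Fix a real $h$ with $\|h\|_m=c\nu$, where $c$ is small, and fix $\omega_0\in[\lambda-r,\lambda+r]$. For $|\omega-\omega_0|\le4\delta$, the function $D(\omega,th)$ has no zeros in either of the following cases:

- $\operatorname{Im}\omega\ge0$ and $t\in\mathbb C$, $|t|\le4$. This follows from (3), since $\|B^{th}-B\|_{H_0^2\to H^{-2}}\le Cc\nu$.
- $t\in[-1,1]$. This follows from (19), since $\beta(\nu)g_s(\nu)>4\delta$.

On the union of these two sets, let $\mathcal L(\omega,t)=\log\big(D(\omega,th)/D(\omega_0,0)\big)$, with $\mathcal L(\omega_0,0)=0$. By (17) and (18), $\operatorname{Re}\mathcal L\le C\nu^{-2}$.

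Apply the Borel–Carathéodory inequality in $t$ at $\omega=\omega_0$, then in $\omega$ for real $t$, and then in $t$ again. For $|\omega-\omega_0|\le2\delta$, this gives $|\mathcal L|\le C\nu^{-2}$ when $t\in[-1,1]$. It gives the same bound when $\operatorname{Im}\omega\ge0$ and $|t|\le2$.

Let $\mathcal L_n(\omega)$ be the Fourier coefficients of $\vartheta\mapsto\mathcal L(\omega,\cos\vartheta)$. They are holomorphic and $O(\nu^{-2})$ on the disc $|\omega-\omega_0|\le2\delta$. On its upper half, shifting the contour to $\operatorname{Im}\vartheta=\pm1$ gives $|\mathcal L_n|\le C\nu^{-2}e^{-|n|}$.

The upper semicircle has harmonic measure at least $1/6$ at every point with $|\omega-\omega_0|\le\delta$. At those points, therefore, $|\mathcal L_n|\le C\nu^{-2}e^{-|n|/6}$. Differentiating the Fourier series twice at $\vartheta=\pi/2$ gives $|\mathcal H(h,h)|\le C\nu^{-2}$. Polarization and complex linearity prove (20).

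### 5.3. Computing the second variation

Suppose that $h_1,h_2$ are supported in fixed disjoint closed arcs. We show that
$$\mathcal H(h_1,h_2)=\nu^2\iint(Jh_1)(\theta)\,(Jh_2)(\theta')\,K_{\omega,\nu}(\theta,\theta')^2\,d\theta\,d\theta'+O\big(\nu^{-1}\|h_1\|_{C^2}\|h_2\|_{C^2}\big), \tag{21}$$
where $J>0$ is a fixed analytic function.

Write $a=i\nu p^h$, so that $1+T=a^{-1}B$. Denote derivatives in the direction $h_j$ by $\partial_{h_j}$, or by $\dot B_j$ and $\dot a_j$. The mixed second derivatives of $B$ and $a$ vanish, because the supports are disjoint. We have
$$\partial_{h_1}\log D=\operatorname{tr}(Z-\partial_{h_1}T),\qquad Z=(1+T)^{-1}\partial_{h_1}T=R\dot B_1-R\dot a_1a^{-1}B,$$
and
$$\partial_{h_2}Z=-R\dot B_2R\dot B_1+R\dot B_2R\dot a_1a^{-1}B+R\dot a_1a^{-1}\dot a_2a^{-1}B-R\dot a_1a^{-1}\dot B_2.$$

Each of these four terms contains $R$ or $a^{-1}$ between operators with disjoint supports. So does each term of $\partial_{h_1}\partial_{h_2}T$. All these terms are therefore of trace class, by elliptic regularity.

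The traces of the second and fourth terms cancel by cyclicity. The third term has trace $\operatorname{tr}(\dot a_1a^{-1}\dot a_2a^{-1})$. This trace and $\operatorname{tr}\partial_{h_1}\partial_{h_2}T$ do not involve $R$, and both are bounded by the error term in (21). It remains to compute $-\operatorname{tr}(R\dot B_2R\dot B_1)$.

Let $W=W_{h_j}$. Suppose that, near $\operatorname{supp}W$, the smooth functions $u,v$ satisfy both boundary conditions and $P_{\omega,\nu}u=P_{\omega,\nu}v=0$. With $n$ the outward normal, differentiating the pullback gives
$$\dot B_j(u,v)=-B(Wu,v)-B(u,Wv)+i\nu\int_{\partial\Omega}(W\cdot n)\,\Delta u\,\Delta v.$$
On the boundary, $Wu=0$ and $\partial_n(Wu)=(W\cdot n)\Delta u$. By Green's formula, $B(Wu,v)$ and $B(u,Wv)$ each equal the last term. This gives the Hadamard formula
$$\dot B_j(u,v)=-i\nu\int_{\partial\Omega}(W\cdot n)\,\Delta u\,\Delta v=i\nu\int_{\mathbb T}Jh_j\,\partial_d^2u\,\partial_d^2v\,d\theta.$$

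The trace of $R\dot B_2R\dot B_1$ is obtained by applying $\dot B_1$ in $x$ and $\dot B_2$ in $x'$ to the pair $(G(x,x'),G(x',x))$. On the supports involved, $G$ is a smooth solution in each variable and satisfies the boundary conditions. Applying the Hadamard formula in each variable, and using the symmetry of $G$, proves (21).

### 5.4. An upper bound on the Green function

Fix $1<s'<s$. Choose cutoffs $\chi_1,\chi_2\in G^{s'}(\mathbb T)$, supported in disjoint arcs, with $\chi_j=1$ on $\Gamma_j$. Put
$$\tilde G=\chi_1(\theta)\chi_2(\theta')G,\qquad\tilde K=\chi_1(\theta)\chi_2(\theta')K_{\omega,\nu}.$$
Apply (20) and (21) with $h_1=J^{-1}\chi_1^2e^{-in\theta}$ and $h_2=J^{-1}\chi_2^2e^{-in'\theta}$. Since $w$ is subadditive,
$$\big|\widehat{\tilde K^2}(n,n')\big|\le C\nu^{-6}e^{m(w(n)+w(n'))}. \tag{22}$$

To turn this into a pointwise bound, we control the high frequencies of $\tilde K$. Take $\tau=C_*\delta$, with $\Lambda$ and $N$ as in Section 3. Since $\Omega$ is analytic, (9) holds. Point masses are uniformly bounded in $H^{-2}$, so
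$$\|G(\cdot,x')\|_{H^2}\le\nu^{-C}e^{CN}.$$
Away from $x'$, each step of local elliptic regularity gains two derivatives and costs a factor $C/\nu$. By symmetry the same holds in the other variable. Thus, on the product of the two collars,
$$\|\tilde G\|_{H^{14}}\le\nu^{-C}e^{CN}. \tag{23}$$

Take a tangent field of class $G^{s'}$ that equals $\partial_\theta$ on the collar over $\operatorname{supp}\chi_1$ and vanishes near the collar over $\operatorname{supp}\chi_2$. Estimate (8) holds for this field with $s'$ in place of $s$. Since $\tau/g_{s'}(\nu)\to0$, condition (b) holds. So Lemma 7 applies to $G(\cdot,x')$ with $\kappa=0$, for $x'$ in the second collar.

Also $N^{s'}\le\Lambda\,\tau N^{s'-1}\le\Lambda$, so $|\chi_j^{(n)}|\le C(C\Lambda)^n$ for $n\le N$. Leibniz's rule and symmetry give
$$\|\partial_\theta^N\tilde G\|_{L^2}+\|\partial_{\theta'}^N\tilde G\|_{L^2}\le\nu^{-C}e^{CN}\Lambda^N.$$

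Let $\Pi$ be the projection onto the frequencies $|n|,|n'|\le C_3\Lambda$. Then $\|(1-\Pi)\tilde G\|_{L^2}\le\nu^{-C}e^{CN}C_3^{-N}$. Interpolate with (23), and use $H^7\subset C^4$ in dimension four. This gives
$$\|\tilde K\|_\infty\le\nu^{-C}e^{CN},\qquad\|(1-\Pi)\tilde K\|_\infty\le\nu^{-C}e^{CN}C_3^{-N/2},$$
with $C$ independent of $C_3$. For a large fixed $C_3$, it follows that
$$\|(\Pi\tilde K)^2-\tilde K^2\|_\infty\le\nu^{-C}.$$

The function $(\Pi\tilde K)^2$ is a trigonometric polynomial of degree at most $2C_3\Lambda$ in each variable. By the last estimate and (22), each of its Fourier coefficients is at most $\nu^{-C}e^{2mw(2C_3\Lambda)}$. Summing these coefficients, we conclude that
$$\log\mathcal K\le C\log\frac1{\nu_0}+Cw\big((\delta/\nu_0)^{1/2}\big). \tag{24}$$

### 5.5. The contradiction

Compare (24) with Proposition 9, where $\delta=Mg_s(\nu_0)$. For $s=\infty$ we get
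$$cM^{3/2}\log\frac1{\nu_0}\le C\log\frac1{\nu_0}.$$
For $s<\infty$ we get
$$cM^{3/2}\nu_0^{-\frac1{3s-1}}\le C\log\frac1{\nu_0}+CM^{\frac1{2s}}\nu_0^{-\frac1{3s-1}}.$$
Both inequalities fail if $M$ is large and $\nu_0$ is then small. So (19) is impossible, and Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

Keep the norm $\|\cdot\|_E$, now for any $\tau\in(0,\tau_0]$, and put $A^\tau=B+i\tau B_1$. Suppose $\tau_0$ is small, $\omega$ is near $\lambda$, and $\operatorname{Im}\omega\ge0$. Then (3) and Lemma 6 give
$$\operatorname{Im}A^\tau(v,\bar v)\ge c\|v\|_E^2. \tag{25}$$

Let $f$ be real with $\|f\|_{H^{-\sigma}}\le1$. Put $f^\tau=e^{\tau^2\Delta_D}f$, where $\Delta_D$ is the Dirichlet Laplacian. Since $\sigma<1/2$, the space $H^\sigma$ is the domain of $(-\Delta_D)^{\sigma/2}$. The spectral theorem gives
$$\|f^\tau\|+\|\partial_\tau f^\tau\|_{H^{-1}}\le C\tau^{-\sigma}.$$

Let $u=(A^\tau)^{-1}f^\tau$, which is smooth, and let $F(\tau)=\langle f^\tau,u\rangle$. Since $f^\tau$ is real, (25) gives $\|u\|_E^2\le C|F(\tau)|$. By symmetry,
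$$B_1(u,u)+2i\tau B_2(u,u)=\mathscr DA^\tau(u,u)=-2\langle f^\tau,Vu\rangle.$$
Hence
$$F'=2\langle\partial_\tau f^\tau,u\rangle-iB_1(u,u)=2\langle\partial_\tau f^\tau,u\rangle+2i\langle f^\tau,Vu\rangle-2\tau B_2(u,u),$$
and so
$$|F'|\le C\tau^{-\sigma-1/2}|F|^{1/2}+C|F|.$$

We have $|F(\tau_0)|\le C$ and $\sigma+1/2<1$. Gronwall's inequality gives, uniformly in $\omega$ and $\nu$,
$$|F(\tau)|\le C,\qquad|F(\tau)-\langle f,Rf\rangle|\le C\tau^{1/2-\sigma}. \tag{26}$$
Here we used that $F(\tau)\to\langle f,Rf\rangle$ as $\tau\to0$ for fixed $\nu>0$. Since $R$ is symmetric, polarization proves the uniform bound from $H^{-\sigma}$ to $H^\sigma$.

Now fix $\tau>0$ and let $(\omega,\nu)\to(\lambda,0)$. By (25), $u$ is bounded in $H_0^1$. Every weak limit solves the coercive problem $(q_\lambda+i\tau\mathscr Dq_\lambda)u=f^\tau$, so $F(\tau)$ converges. By (26), $\langle f,Rf\rangle$ converges as well. Thus $R$ has a weak limit.

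The family $R$ is also bounded from $H^{-\sigma'}$ to $H^{\sigma'}$ for $\sigma<\sigma'<1/2$. By compactness of the Sobolev embeddings, the convergence holds in norm from $H^{-\sigma}$ to $H^\sigma$.

Finally, for fixed $\omega$ with $\operatorname{Im}\omega>0$, (3) and weak compactness give $P_{\omega,\nu}^{-1}f\rightharpoonup P_{\omega,0}^{-1}f$ as $\nu\to0$. The joint limit therefore equals the iterated limit $P_{\lambda+i0,0}^{-1}$, which in particular exists. ∎
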